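\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cm}{\check{\mathcal C}_{\max}}
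\newcommand{\Ce}{\check{\mathcal C}_{\ext}}

\begin{document}

\title[Calder\'on projections by duality]
{Calder\'on projections and index formulas \\
for Dirac-Schr\"odinger systems by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Ballmann, Br\"uning, and Carron
on the maximal domain, the Calder\'on projections, and the index of
Dirac-Schr\"odinger systems with Lipschitz coefficients.
The Calder\'on projection is read off from a splitting of $H^{-1/2}$,
which follows from one a priori estimate and the Hahn-Banach Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

A {\em Dirac-Schr\"odinger system} gives rise to an operator
\[
  D=\gamma(\partial+A)+V
\]
on the sections of a Hilbert bundle $\cH$ over $\R_+=[0,\infty)$.
Here $\partial$ is a metric connection, the $A_t$ are self-adjoint
with discrete spectrum, the $\gamma_t$ are unitary complex structures
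anticommuting with them, and $V$ is a locally bounded symmetric potential.
The dependence of the metric, of $A$, and of $\gamma$ on $t$ is only
locally Lipschitz.
Ballmann, Br\"uning, and Carron \cite{BBC} developed the regularity and
index theory of such systems, and applied it in \cite{BBC2} to manifolds
with ends.
We give a new proof of their main results, under their hypotheses and
without using any statement of \cite{BBC}.

Let $H$ be the fiber at $t=0$ and $H^s$ the Sobolev scale of $A_0$.
Write $Q_>$ and $Q_\le$ for the spectral projections of $A_0$ belonging to
$(0,\infty)$ and $(-\infty,0]$, and put
\[
  \check H:=Q_\le H^{1/2}\oplus Q_>H^{-1/2}.
\]
The first result describes the domain $\cD_{\max}$ of the maximal
extension $D_{\max}$ of $D$.

\begin{theo}\label{thmA}
Evaluation at $t=0$ extends to a continuous surjection
$\cD_{\max}\to\check H$.
A compactly supported section belongs to $\cD_{\max}$ if and only if it
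belongs to the maximal domain of the constant coefficient operator
$\gamma_0(\partial_t+A_0)$.
\end{theo}

A {\em boundary condition} is a closed subspace $B\subset\check H$.
Its {\em adjoint} $B^a$ is its annihilator for the form
$\omega(x,y)=\la x,\gamma_0y\ra$.
It is {\em regular} if $B\subset H^{1/2}$, and {\em elliptic} if $B^a$ is
regular as well.
For a non-parabolic system, $D_{\max}$ extends to an operator $D_{\ext}$
on a larger space $W$, see Section \ref{fred}.
The initial values of the elements of $\ker D_{\max}$ and $\ker D_{\ext}$
form the {\em Calder\'on spaces} $\Cm\subset\Ce\subset\check H$.
We denote their intersections with $H^s$ by $\cC^s_{\max}$ and
$\cC^s_{\ext}$, and omit the superscript if $s=0$.
The next two theorems are our main concern.

\begin{theo}\label{thmB}
For a non-parabolic system, the following holds.
\begin{enumerate}
\item
$\Cm$ and $\Ce$ are closed in $\check H$ and adjoint to each other.
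\item
$H=\cC_{\ext}\oplus\gamma_0\cC_{\max}$ is an orthogonal sum of closed subspaces.
If $C$ is the orthogonal projection onto $\cC_{\ext}$ or onto $\cC_{\max}$,
then $C-Q_>$ extends to a continuous map $H^{-1/2}\to H^{1/2}$.
In particular, $C$ acts continuously and $C-Q_>$ compactly on $H^s$
for $|s|\le1/2$.
\item
$\gamma_0\cC_{\max}^{1/2}$ and $\gamma_0\cC_{\ext}^{1/2}$ are elliptic
boundary conditions and adjoint to each other.
\end{enumerate}
\end{theo}

\begin{theo}\label{thmC}
Let the system be non-parabolic and $B$ be elliptic, with closure $\bar B$ in $H$.
Then the restriction $D_{B,\ext}$ of $D_{\ext}$ to sections with initial
value in $B$ is a Fredholm operator, $(\bar B,\cC_{\ext})$ is a Fredholm
pair in $H$, and
\[
  \ind D_{B,\ext}=\ind(\bar B,\cC_{\ext}).
\]
\end{theo}

These are Theorems B, C, and D in the arXiv version of \cite{BBC}, with one
correction.
In the introduction of that version, assertion (3) is printed without the
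factors $\gamma_0$.
They are needed: for constant coefficients with $V=0$ and $\ker A_0=0$,
the space $\cC^{1/2}_{\ext}=Q_>H^{1/2}$ is not closed in $\check H$ if
$\dim H=\infty$.
Chapter 3 of \cite{BBC} proves the statement for the kernels of the two
projections, and this is (3).

The proof in \cite{BBC} first solves the equation with constant
coefficients and then reaches variable coefficients by repeated
Kato-Rellich perturbation.
It writes $\Ce$, up to finite dimensions, as a graph over a high spectral
subspace, computes the matrix of the projection onto this graph, and relates
the two Calder\'on spaces by an index calculation.
Theorem \ref{thmC} also rests there on a normal form for elliptic boundary
conditions.
None of these steps occurs below.
Instead, we prove the estimate
\[
  \|\sigma(0)\|_{\check H}\le c\big(\|D_{\ext}\sigma\|+\|\sigma(0)\|_{-1/2}\big)
\]
and obtain $\Ce=(\Cm)^a$ directly from the definition of $W$.
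These two facts give $H^{-1/2}=\Ce\oplus\gamma_0\Cm$.
If $z=x+y$ in this splitting, then
\[
  x-Q_>z=Q_\le x-Q_>y ,
\]
and both terms on the right lie in $H^{1/2}$.
This is the essence of Theorem \ref{thmB}.
For Theorem \ref{thmC}, we interpolate a single projection.

For smooth operators on compact manifolds, the Calder\'on projection goes
back to Calder\'on and Seeley \cite{Se}.
The constructions in \cite{BW,BLZ} use an invertible double, and \cite{BGS}
starts from Seeley's projection.
The Lagrangian property of Cauchy data, the model for (1), is treated in
\cite{BW,BF}.
B\"ar and Ballmann \cite{BB} simplified the theory of boundary conditions
for smooth coefficients, but without treating Calder\'on projections or
non-parabolicity; see \cite{BBa,To} for extensions of their work.

We borrow several ideas.
The use of $\check H$, and the insight that its shape forces a gain of
regularity, come from \cite{BBC}; the space $W$ is due to Carron \cite{Ca}.
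Estimating an extension operator, bounding traces by duality, and subtracting
the extension of the trace follows the scheme of \cite{BB}, in the form also
used in \cite{To}.
Lemma \ref{dense} is Friedrichs' argument \cite{Fr} with resolvents as
mollifiers, compare \cite{KL}, and Lemma \ref{est}.1 is a familiar estimate
for $\partial_t+A_t$, compare \cite{RS}.
Lemma \ref{lax} is an instance of the theorem of Krein and Lax on spaces with
two norms \cite{La,ACD}.

Chapter \ref{systems} contains the analysis, and Theorems \ref{thmB} and
\ref{thmC} are proved in Sections \ref{cald} and \ref{index}.
In Section \ref{further} we deduce the other five theorems in the introduction
of \cite{BBC}.
The appendix records two standard facts on Fredholm operators.
The letter $c$ stands for varying constants.

\section{Dirac-Schr\"odinger systems}\label{systems}

\subsection{Generalities}
Let $H$ be a separable complex Hilbert space with scalar product
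$\la\cdot,\cdot\ra$, linear in the first variable, and norm $|\cdot|$.
We state the axioms of \cite{BBC} in operator form.
\begin{enumerate}
\item[I.]
The fiber of $\cH$ at $t$ is $H$ with the scalar product
$\la u,v\ra_t=\la G_tu,v\ra$, where $G_t$ is positive and invertible,
$G_0=I$, and $G$ is locally Lipschitz with values in $\cL(H)$.
The metric connection is $\partial=\partial_t+\Gamma$ with
$\Gamma=\frac12G^{-1}G'$.
\item[II.]
$A_t$ is self-adjoint for $\la\cdot,\cdot\ra_t$, with domain $H_A$ independent
of $t$.
With the graph norm of $A_0$, the space $H_A$ embeds compactly in $H$,
and $GA$ is locally Lipschitz with values in $\cL(H_A,H)$.
\item[III.]
$\gamma$ is locally Lipschitz with values in $\cL(H)$ and locally bounded
with values in $\cL(H_A)$.
It satisfies $\gamma^*=\gamma^{-1}=-\gamma$, $\gamma A=-A\gamma$,
and $[\partial,\gamma]=0$.
\end{enumerate}
Adjoints are taken fiberwise.
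The potential $V=V^*$ is locally essentially bounded with values in $\cL(H)$,
and so is $\Gamma$.
By I and II, $A$ is locally Lipschitz with values in $\cL(H_A,H)$.
The fiber norms are locally uniformly equivalent, and so are the graph norms
of the $A_t$, since $A_t+i:H_A\to H$ is invertible and continuous in $t$.

We write $(\sigma,\tau)$ and $\|\sigma\|$ for the scalar product and norm of
$L^2(\cH)$, and $\|\sigma\|_{[0,T]}$ for the $L^2$-norm over $[0,T]$.
Let $\cL_c$ consist of the compactly supported Lipschitz maps $\R_+\to H$
which are essentially bounded in $H_A$, and $\cL_{0,c}$ of those among them
which vanish at $0$.
Differentiating $\la\sigma,\gamma\tau\ra_t$ gives Green's formula
\begin{equation}\label{green}
  (D\sigma,\tau)-(\sigma,D\tau)=\omega(\sigma(0),\tau(0))
\end{equation}
on $\cL_c$.
By definition, $D_{\max}$ is the adjoint of $D|\cL_{0,c}$.
We usually write $D$ for it and $\|\cdot\|_D$ for its graph norm.
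If $\psi$ is a smooth real function with compact support, then testing against
$\cL_{0,c}$ shows that
\begin{equation}\label{leibniz}
  \psi\sigma\in\cD_{\max}
  \quad\text{and}\quad
  D(\psi\sigma)=\psi D\sigma+\psi'\gamma\sigma
  \qquad\text{for $\sigma\in\cD_{\max}$.}
\end{equation}

\subsection{Sobolev spaces}
Put $\Lambda:=I+|A_0|$ and let $H^{\fin}$ be the algebraic span of the
eigenvectors of $A_0$.
Then $H^s$ is the completion of $H^{\fin}$ for the norm $\|x\|_s:=|\Lambda^sx|$.
We have $H^1=H_A$, the inclusion $H^s\subset H^r$ is compact for $r<s$,
and $\la\cdot,\cdot\ra$ extends to a perfect pairing of $H^s$ with $H^{-s}$.
We define $Q_<$, $Q_\ge$, and $Q_0$ in analogy with $Q_>$, and write
$H_>:=Q_>H$, $H^s_>:=Q_>H^s$, and so on.
The norm of $\check H$ is given by
\[
  \|x\|_{\check H}^2=\|Q_\le x\|_{1/2}^2+\|Q_>x\|_{-1/2}^2 .
\]

On initial values, $\gamma$ means $\gamma_0$.
It commutes with $\Lambda$ and satisfies $\gamma Q_>=Q_<\gamma$.
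As $\ker A_0$ has finite dimension, $\gamma$ maps $\check H$ isomorphically onto
its dual $H^{-1/2}_\le\oplus H^{1/2}_>$.
So $\omega$ extends to a perfect skew-Hermitian pairing on $\check H$,
and $N^{aa}$ is the closure of $N$ for every subspace $N\subset\check H$.

Let $\cH^1:=H^1(\R_+,H)\cap L^2(\R_+,H_A)$, with
\[
  \|\sigma\|_{\cH^1}^2:=\int_0^\infty\big(|\sigma'|^2+\|\sigma\|_1^2\big)\,dt ,
\]
and let $\cH^1_c$ be the subspace of compactly supported elements.
Our test sections are the elements of
$\cS:=C_c^\infty(\R_+)\otimes H^{\fin}$; they need not vanish at $0$.
Truncating the eigenvector expansion and smoothing the coefficients, we can
approximate any $\sigma\in\cH^1_c$ in $\cH^1$ by elements of $\cS$ supported in
a fixed interval, and vanishing at $0$ if $\sigma$ does.
For sections supported in a fixed interval, the $\cH^1$-norm dominates
$\|\cdot\|_D$.
Therefore
\[
  \cS\subset\cL_c\subset\cH^1_c\subset\cD_{\max},
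\]
and $\cS$ is dense in $\cH^1_c$ for the graph norm.

\subsection{The maximal domain}

\begin{lem}\label{dense}
$\cS$ is dense in $\cD_{\max}$.
\end{lem}

\begin{proof}
By \eqref{leibniz}, applied with cutoff functions $\psi(t/n)$, it suffices to
approximate a section $\sigma\in\cD_{\max}$ with support in some $[0,T]$ by
elements of $\cH^1_c$.
Since $D(\gamma\tau)=-(\partial-A)\tau+V\gamma\tau$, we have
\begin{equation}\label{weak}
  |(\sigma,(\partial-A)\tau)|\le c\|\tau\|
  \qquad\text{for $\tau\in\cL_{0,c}$,}
\end{equation}
where $c$ depends on $\sigma$.
For $0<\varepsilon\le1$ put $J_t:=(I+i\varepsilon A_t)^{-1}$.
This is a contraction of the fiber at $t$ which tends strongly to $I$ as
$\varepsilon\to0$, and $\varepsilon J_t^*:H\to H_A$ is bounded uniformly in
$\varepsilon$ and locally uniformly in $t$.
The identity
\[
  J_r^*-J_t^*=iJ_r^*(A_r-A_t)\,\varepsilon J_t^*
\]
shows that $J^*$ is locally Lipschitz with values in $\cL(H)$, uniformly in
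$\varepsilon$.
So $[\partial,J^*]$ is bounded on $[0,T]$, uniformly in $\varepsilon$.

For $\rho\in C_c^\infty((0,\infty),H)$, we may insert $\tau=J^*\rho$ into
\eqref{weak}. We get
\[
  |(J\sigma,\partial\rho)-(AJ\sigma,\rho)|\le c\|\rho\| ,
\]
with $c$ independent of $\varepsilon$.
Since $J\sigma\in L^2(\R_+,H_A)$, this says first that $GJ\sigma$, and hence
$J\sigma$, has a square integrable weak derivative.
Thus $J\sigma\in\cH^1_c$.
After an integration by parts, it says that $\|(\partial+A)J\sigma\|\le c$.
So $J\sigma$ stays bounded in $\cD_{\max}$ as $\varepsilon\to0$.
It tends to $\sigma$ in $L^2(\cH)$, hence weakly in $\cD_{\max}$.
The weak closure of a subspace is its closure, and the lemma follows.
\end{proof}

Fix a smooth real function $\chi$ with support in $[0,1]$ and equal to $1$
near $0$, and define
\[
  (\cE x)(t):=\chi(t)e^{-t\Lambda}x .
\]

\begin{lem}\label{est}
Let $x\in H^{\fin}$ and $u,\sigma\in\cS$, where $u(0)=0$ and $u$ has support
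in $[0,T]$. Then
\begin{enumerate}
\item $\|u\|_{\cH^1}\le c_T\|u\|_D$;
\item $\|\cE x\|\le c\|x\|_{-1/2}$ and $\|D\cE x\|\le c\|x\|_{\check H}$;
\item $\|\sigma(0)\|_{\check H}\le c\big(\|D\sigma\|+\|\sigma\|_{[0,1]}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $q=\la GAu,u\ra$ is Lipschitz and vanishes at $0$ and $T$.
By Axioms I and II, $|q'-2\Re\la Au,\partial u\ra_t|\le c\|u\|_1|u|$ almost
everywhere.
Integrating, we obtain
\[
  \|\partial u\|^2+\|Au\|^2
  \le\|(\partial+A)u\|^2+c\|u\|_{\cH^1}\|u\| .
\]
Hence $\|u\|_{\cH^1}^2\le c\|u\|_D^2+c\|u\|_{\cH^1}\|u\|$, which gives (1).

(2) Expansion in eigenvectors gives, for $j,k\in\{0,1\}$,
\begin{equation}\label{square}
  \int_0^\infty t^{2k}\|e^{-t\Lambda}x\|_j^2\,dt=c_k\|x\|^2_{j-k-1/2}.
\end{equation}
The case $j=k=0$ is the first estimate.
Since $A_0-\Lambda=2A_0Q_\le-I$,
\[
  (\partial+A)\cE x
  =\big(2\chi A_0Q_\le+\chi(A_t-A_0)+(\chi'+\chi\Gamma-\chi)\big)e^{-t\Lambda}x .
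\]
On $[0,1]$ we have $|(A_t-A_0)y|\le ct\|y\|_1$.
By \eqref{square}, the $L^2$-norm of the first of the three terms is therefore
at most $c\|Q_\le x\|_{1/2}$, and that of the other two at most $c\|x\|_{-1/2}$.

(3) By \eqref{green} with $\tau=\cE x$ and by (2),
\[
  |\omega(\sigma(0),x)|
  \le c\big(\|D\sigma\|+\|\sigma\|_{[0,1]}\big)\|x\|_{\check H}.
\]
Now use that $\omega$ is perfect and $H^{\fin}$ is dense in $\check H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemmas \ref{dense} and \ref{est}, evaluation at $0$ and $\cE$ extend to
continuous maps
\[
  \cR:\cD_{\max}\to\check H
  \quad\text{and}\quad
  \cE:\check H\to\cD_{\max}
  \quad\text{with}\quad \cR\cE=I .
\]
By continuity, $\cR$ is the usual evaluation on $\cH^1_c$, and \eqref{green}
holds on $\cD_{\max}$.
We keep writing $\sigma(0)$ for $\cR\sigma$.

Let $\sigma\in\cD_{\max}$ have compact support.
By Lemma \ref{dense} and \eqref{leibniz}, it is the limit of sections
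$\sigma_n\in\cS$ supported in a fixed interval.
The sections $\sigma_n-\cE\sigma_n(0)$ vanish at $0$ and converge in
$\cD_{\max}$, hence in $\cH^1$ by Lemma \ref{est}.1.
So the space of compactly supported elements of $\cD_{\max}$ is
\begin{equation}\label{decomp}
  \cE\check H\oplus\{u\in\cH^1_c\,:\,u(0)=0\}.
\end{equation}
This space depends only on $H$ and $A_0$.
\end{proof}

\begin{rem}
Expansion in eigenvectors shows that $\cE x\in\cH^1$ if and only if
$x\in H^{1/2}$.
By \eqref{decomp}, a section $\sigma\in\cD_{\max}$ is therefore locally in
$\cH^1$ if and only if $\sigma(0)\in H^{1/2}$.
\end{rem}

\subsection{Non-parabolicity and Fredholm properties}\label{fred}
Put
\[
  \|\sigma\|_W^2:=\|\sigma(0)\|_{\check H}^2+\|D\sigma\|^2 .
\]
The system is {\em non-parabolic} if for each $T$ there is a constant $c_T$
with $\|\sigma\|_{[0,T]}\le c_T\|\sigma\|_W$ on $\cL_c$.
We assume this for the rest of the chapter.
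By density, the inequality holds on $\cD_{\max}$, so that $\|\cdot\|_W$ is a
norm there.
The completion is $W$, and $\cS$ is dense in it.
The maps $\cR$ and $D$ extend to $W$, the latter extension being $D_{\ext}$, and
\[
  (\cR,D_{\ext}):W\to\check H\oplus L^2(\cH)
\]
is an isometry onto a closed subspace $\mathcal G$.
In particular, $\cR$ maps $\ker D_{\ext}$ isometrically onto $\Ce$.

\begin{prop}[Basic estimate]\label{basic}
For all $\sigma\in W$,
\[
  \|\sigma\|_W\le c\big(\|D_{\ext}\sigma\|+\|\sigma(0)\|_{-1/2}\big).
\]
In particular,
\begin{equation}\label{tame}
  \|x\|_{\check H}\le c\|x\|_{-1/2}\qquad\text{for $x\in\Ce$.}
\end{equation}
\end{prop}

\begin{proof}
Let $\psi$ be smooth with support in $[0,2]$ and equal to $1$ on $[0,1]$.
For $\sigma\in\cS$ put $K\sigma:=\psi\sigma-\cE\sigma(0)$.
By Lemma \ref{est}, \eqref{leibniz}, and non-parabolicity,
\[
  \|K\sigma\|_{\cH^1}\le c\|K\sigma\|_D\le c\|\sigma\|_W .
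\]
The sections in $\cH^1$ with support in $[0,2]$ embed compactly in $L^2(\cH)$.
Indeed, Rellich's Theorem applies to the part belonging to the eigenvalues of
$A_0$ in $[-n,n]$, and the remaining part of the embedding has norm $O(1/n)$.
So $K$ extends to a compact operator $W\to L^2(\cH)$.

On $[0,1]$ we have $\sigma=\cE\sigma(0)+K\sigma$.
Parts (3) and (2) of Lemma \ref{est} therefore give
\[
  \|\sigma\|_W\le c\big(\|D_{\ext}\sigma\|+\|\sigma(0)\|_{-1/2}+\|K\sigma\|\big),
\]
first on $\cS$ and then on $W$.
By Lemma \ref{peetre}, the map $(\cR,D_{\ext})$ has closed image in
$H^{-1/2}\oplus L^2(\cH)$.
It is injective, hence bounded below.
\end{proof}

\begin{prop}[Duality]\label{dual}
We have $\Ce=(\Cm)^a$.
For any boundary condition $B$, the map $\cR$ induces bijections
\[
  \ker D_{B,\ext}\to B\cap\Ce
  \quad\text{and}\quad
  (\im D_{B,\ext})^\perp\to B^a\cap\Cm .
\]
\end{prop}

\begin{proof}
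By continuity, \eqref{green} gives
\begin{equation}\label{greenw}
  (D_{\ext}\sigma,\tau)=\omega(\sigma(0),\tau(0))
  \qquad\text{for $\sigma\in W$, $\tau\in\ker D_{\max}$.}
\end{equation}
Every continuous functional on $\check H\oplus L^2(\cH)$ has the form
$(x,f)\mapsto\omega(x,y)-(f,\tau)$.
If it vanishes on $\mathcal G$, then testing with $\cL_{0,c}$ shows that
$\tau\in\ker D_{\max}$, and then $y=\tau(0)$ by \eqref{greenw} and the
surjectivity of $\cR$.
Conversely, all these functionals vanish on $\mathcal G$.
Now $x\in\Ce$ means that $(x,0)\in\mathcal G$.
By the Hahn-Banach Theorem, this holds if and only if $\omega(x,\tau(0))=0$
for all $\tau\in\ker D_{\max}$.

In the same way, $\tau$ is orthogonal to $\im D_{B,\ext}$ if and only if
$\tau\in\ker D_{\max}$ and $\tau(0)\in B^a$.
Finally, $\cR$ is injective on $\ker D_{\ext}\supset\ker D_{\max}$.
\end{proof}

If $B$ is regular, then the inclusion $B\to H^{1/2}$ is continuous for the norm
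of $\check H$, by the Closed Graph Theorem. Consequently,
\begin{equation}\label{compact}
  \text{the inclusion $B\to H^{-1/2}$ is compact for regular $B$.}
\end{equation}

\begin{thm}\label{fredthm}
If $B$ is elliptic, then $D_{B,\ext}$ is a Fredholm operator and
\[
  \ind D_{B,\ext}=\dim(B\cap\Ce)-\dim(B^a\cap\Cm).
\]
Moreover, $\Cm$ is closed in $\check H$, so that $\Cm=(\Ce)^a$.
\end{thm}

\begin{proof}
By Proposition \ref{basic}, \eqref{compact}, and Lemma \ref{peetre}, the operators
$D_{B,\ext}$ and $D_{B^a,\ext}$ have closed image and finite-dimensional kernel.
Since $\Cm\subset\Ce$, the first assertion follows from Proposition \ref{dual}.

The condition $B_{APS}:=H^{1/2}_\le$ is elliptic, with adjoint $H^{1/2}_<$.
So $\im D_{\ext}$ contains a closed subspace of finite codimension and is
itself closed.
It is dense, by Proposition \ref{dual} for $B=\check H$.
Thus $D_{\ext}$ is surjective.
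Given $\tau\in\ker D_{\max}$, the Open Mapping Theorem provides $\sigma\in W$
with $D_{\ext}\sigma=\tau$ and $\|\sigma\|_W\le c\|\tau\|$.
By \eqref{greenw},
\[
  \|\tau\|^2=\omega(\sigma(0),\tau(0))\le c\|\tau\|\,\|\tau(0)\|_{\check H}.
\]
So $\cR$ is bounded below on the Hilbert space $\ker D_{\max}$, and its image
$\Cm$ is closed.
\end{proof}

\section{Calder\'on projections and index formulas}

\subsection{The Calder\'on projections}\label{cald}
Theorem \ref{thmB}.1 is contained in Proposition \ref{dual} and Theorem
\ref{fredthm}.
Besides this, the rest of the proof uses only \eqref{tame}, which holds on
$\Cm\subset\Ce$ as well.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $X:=\Ce$ and $Y:=\gamma\Cm$, both with the norm of $H^{-1/2}$.
By \eqref{tame} they are closed in $H^{-1/2}$, and
\begin{equation}\label{gain}
  \|Q_\le x\|_{1/2}\le c\|x\|_{-1/2},\quad
  \|Q_>y\|_{1/2}\le c\|y\|_{-1/2}
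  \qquad\text{for $x\in X$, $y\in Y$.}
\end{equation}
By (1), for the pairing of $H^{-1/2}$ with $H^{1/2}$,
\begin{equation}\label{polar}
  \text{$X$ has annihilator $Y\cap H^{1/2}$, and
        $Y$ has annihilator $X\cap H^{1/2}$.}
\end{equation}
The last two spaces are orthogonal in $H$, so $X\cap Y\cap H^{1/2}=0$.
By \eqref{polar}, this means that $X+Y$ is dense in $H^{-1/2}$.

For $x\in X$, $y\in Y$, and $z=x+y$, we have
\begin{equation}\label{key}
  x-Q_>z=Q_\le x-Q_>y=:k(x,y).
\end{equation}
By \eqref{gain}, $k:X\times Y\to H^{1/2}$ is continuous, hence compact as a map
to $H^{-1/2}$.
By \eqref{key},
\[
  \|x\|_{-1/2}+\|y\|_{-1/2}\le c\big(\|z\|_{-1/2}+\|k(x,y)\|_{-1/2}\big),
\]
so $X+Y$ is closed, by Lemma \ref{peetre}.
If $z=0$, then $x=-y=k(x,y)$ lies in $X\cap Y\cap H^{1/2}=0$.
We conclude that
\[
  H^{-1/2}=X\oplus Y .
\]

Let $P$ be the projection onto $X$ along $Y$.
By \eqref{key}, $P-Q_>$ maps $H^{-1/2}$ continuously to $H^{1/2}$.
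For $|s|\le1/2$, it follows that $P-Q_>$ is compact on $H^s$ and that $P$
restricts to a continuous projection of $H^s$ with image $X\cap H^s$ and kernel
$Y\cap H^s$.
By \eqref{polar}, $P$ is symmetric on $H^{1/2}$, hence on $H$.
So $P$ is the orthogonal projection onto $\cC_{\ext}$, with kernel
$\gamma\cC_{\max}$.
The orthogonal projection onto $\cC_{\max}$ is then
\[
  \gamma^*(I-P)\gamma=Q_>+Q_0-\gamma^*(P-Q_>)\gamma .
\]
This proves (2).

By \eqref{gain}, $Y\cap\check H\subset H^{1/2}$, that is,
$Y\cap\check H=\gamma\cC_{\max}^{1/2}$.
Likewise $\gamma X\cap\check H=\gamma\cC_{\ext}^{1/2}$.
Both spaces are thus closed in $\check H$ and regular.
By \eqref{polar}, the annihilator of $Y\cap H^{1/2}$ in $H^{-1/2}$ is $X$.
Hence $(\gamma\cC_{\max}^{1/2})^a=\gamma X\cap\check H$, which proves (3).
\end{proof}

\subsection{The index formula}\label{index}
In view of Theorem \ref{fredthm}, it remains to transfer the pair $(B,\Ce)$ from
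$\check H$ to $H$.
Bars and the symbol $\perp$ refer to $H$.

\begin{lem}\label{sum}
Let $B$ be regular and $N\subset\check H$ be a closed subspace on which
$\|\cdot\|_{\check H}\le c\|\cdot\|_{-1/2}$.
Then $B+N$ is closed in $\check H$, so that $B+N=(B^a\cap N^a)^a$.
\end{lem}

\begin{proof}
For $b\in B$ and $x\in N$, we have
$\|x\|_{\check H}\le c(\|b+x\|_{\check H}+\|b\|_{-1/2})$,
and the same bound follows for $\|b\|_{\check H}$.
Apply \eqref{compact} and Lemma \ref{peetre} to the addition map
$B\times N\to\check H$.
\end{proof}

\begin{lem}\label{lax}
Let $H^{1/2}=M\oplus N=M'\oplus N'$ be decompositions into closed subspaces
with $M\perp M'$ and $N\perp N'$.
Then $H=\bar M\oplus\bar N$, and $M^\perp$ is the closure of $M'$.
\end{lem}

\begin{proof}
Let $S$ be the projection onto $M$ along $N$ and $S'$ the projection onto $N'$
along $M'$.
Both are continuous on $H^{1/2}$, and
\[
  \la Sx,y\ra=\la Sx,S'y\ra=\la x,S'y\ra .
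\]
So $S$ is also continuous for $\|\cdot\|_{-1/2}$.
An operator which is continuous for both norms $\|\cdot\|_{\pm1/2}$ is
continuous for all $\|\cdot\|_s$ with $|s|\le1/2$, by interpolation
\cite[Chapter 1, Theorem 5.1]{LM}.
Thus $S$ extends to a projection of $H$, with image $\bar M$ and kernel $\bar N$.
The adjoint projection extends $S'$, so its kernel $M^\perp$ is the closure
of $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The spaces $E:=B\cap\Ce$ and $F:=B^a\cap\Cm$ lie in $H^{1/2}$.
By Theorem \ref{fredthm} they have finite dimension, and
$\ind D_{B,\ext}=\dim E-\dim F$.
Put $B_1:=B\cap E^\perp$ and $B_2:=B^a\cap F^\perp$.
By Lemma \ref{sum},
\[
  B_1\oplus\Ce=B+\Ce=F^a
  =\{x\in\check H\,:\,\la x,\gamma f\ra=0\text{ for all $f\in F$}\}.
\]
Therefore $\check H=B_1\oplus\gamma F\oplus\Ce$, and in the same way
$\check H=B_2\oplus\gamma E\oplus\Cm$.
In both sums, the first two summands lie in $H^{1/2}$.
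We intersect with $H^{1/2}$ and apply $\gamma$ to the second sum:
\[
  H^{1/2}=(B_1\oplus\gamma F)\oplus\cC_{\ext}^{1/2}
         =(\gamma B_2\oplus E)\oplus\gamma\cC_{\max}^{1/2}.
\]
All these summands are closed in $H^{1/2}$.
Since $B\perp\gamma B^a$, the four spaces $B_1$, $E$, $\gamma B_2$, and
$\gamma F$ are pairwise orthogonal.
By Theorem \ref{thmB}.2, $\cC_{\ext}^{1/2}$ is orthogonal to
$\gamma\cC_{\max}^{1/2}$ and dense in $\cC_{\ext}$.
So Lemma \ref{lax} applies and yields
\[
  H=\bar B_1\oplus\gamma F\oplus\cC_{\ext}.
\]
Now $\bar B=\bar B_1\oplus E$ with $E\subset\cC_{\ext}$.
Hence $\bar B\cap\cC_{\ext}=E$, and $\gamma F$ is a complement of
$\bar B+\cC_{\ext}$.
The pair is therefore Fredholm of index $\dim E-\dim F$.
\end{proof}

The last assertion of Lemma \ref{lax} shows in addition that
\begin{equation}\label{perp}
  B^\perp=\overline{\gamma B^a}\qquad\text{for elliptic $B$.}
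\end{equation}
This does not involve the system beyond $t=0$.

\subsection{Further consequences}\label{further}
We finish with Theorems E, A, F, G, and H of \cite{BBC}.

\begin{cor}\label{agra}
In the situation of Theorem \ref{thmC},
\[
  \ind D_{B,\ext}=\ind D_{B_{APS},\ext}+\ind(\bar B,H_>).
\]
\end{cor}

\begin{proof}
By Theorem \ref{thmB}.2 and Lemma \ref{stab},
$\ind(\bar B,\cC_{\ext})=\ind(\bar B,H_>)+\ind(H_\le,\cC_{\ext})$.
Apply Theorem \ref{thmC} to $B$ and to $B_{APS}$.
\end{proof}

Let $H^\pm$ be the $\pm1$-eigenspaces of $i\gamma$, and let $A_0^+$ be the
part of $A_0$ which maps $H^+\cap H_A$ to $H^-$.

\begin{cor}
An elliptic boundary condition with $B=B^a$ exists if and only if
$\ind A_0^+=0$.
This is the case if the system is non-parabolic with $W=\cD_{\max}$.
\end{cor}

\begin{proof}
The index of $A_0^+$ is the signature of the non-degenerate form
$\la x,i\gamma y\ra$ on $\ker A_0$.
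It vanishes if and only if some subspace $L\subset\ker A_0$ is its own
$\omega$-annihilator in $\ker A_0$.
Given $L$, take $B=L\oplus H^{1/2}_<$.
Given $B$, put $N:=H^{-1/2}_\ge$ and $L:=Q_0(B\cap N)$.
Then $N^a=H^{-1/2}_>$, and Lemma \ref{sum} gives $(B\cap N)^a=B+H^{-1/2}_>$.
So the annihilator of $L$ in $\ker A_0$ is
$\ker A_0\cap(B+H^{-1/2}_>)=L$.

If $W=\cD_{\max}$, then $\Cm=\Ce$, and Theorem \ref{thmB}.3 provides $B$.
\end{proof}

\begin{cor}
Let $D_1$ and $D_2$ belong to non-parabolic systems with the same fiber $H$ at
$0$ and with $A_{2,0}=-A_{1,0}$ and $\gamma_{2,0}=-\gamma_{1,0}$.
Then $B=\{(x,x):x\in H^{1/2}\}$ is an elliptic boundary condition for
$D=D_1\oplus D_2$ with $B=B^a$, and $(\cC_{1,\ext},\cC_{2,\ext})$ is a
Fredholm pair.
If $B_1$ is elliptic for $D_1$, then $B_2=B_1^\perp\cap H^{1/2}$ is elliptic
for $D_2$, and
\[
  \ind D_{B,\ext}=\ind(\cC_{1,\ext},\cC_{2,\ext})
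  =\ind D_{1,B_1,\ext}+\ind D_{2,B_2,\ext}.
\]
\end{cor}

\begin{proof}
We take $\gamma$ and the spectral subspaces from the first system.
Since $\check H_1\cap\check H_2=H^{1/2}$, the space $B$ is the diagonal in
$\check H_1\oplus\check H_2$, hence closed.
From $\omega((x,x),(y_1,y_2))=\la x,\gamma(y_1-y_2)\ra$ we get $B^a=B$.
The direct sum is non-parabolic with
$\cC_{\ext}=\cC_{1,\ext}\oplus\cC_{2,\ext}$.
We have $\bar B\cap\cC_{\ext}\cong\cC_{1,\ext}\cap\cC_{2,\ext}$, and
$(x,y)\mapsto x-y$ identifies $(H\oplus H)/(\bar B+\cC_{\ext})$ with
$H/(\cC_{1,\ext}+\cC_{2,\ext})$.
So Theorem \ref{thmC} gives the Fredholm property and the first equality.

The isomorphism $\gamma:\check H_1\to\check H_2$ preserves $H^{1/2}$ and
reverses the sign of the boundary form.
Hence $B_2=\gamma B_1^a$ is elliptic, and $\bar B_2=B_1^\perp$ by \eqref{perp}.
By Theorem \ref{thmB}.2, the projections onto $\cC_{1,\ext}$ and $\cC_{2,\ext}$
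are compact perturbations of $Q_>$ and $Q_\le$, respectively.
Lemma \ref{stab} yields
\begin{align*}
  \ind(\cC_{1,\ext},\cC_{2,\ext})
  &=\ind(\cC_{1,\ext},H_\le)+\ind(H_>,\cC_{2,\ext}),\\
  \ind(\bar B_1,\cC_{1,\ext})
  &=\ind(\bar B_1,H_>)+\ind(H_\le,\cC_{1,\ext}),\\
  \ind(B_1^\perp,\cC_{2,\ext})
  &=\ind(B_1^\perp,H_\le)+\ind(H_>,\cC_{2,\ext}).
\end{align*}
Since $\ind(B_1^\perp,H_\le)=-\ind(\bar B_1,H_>)$, the first line is the sum of
the other two.
Now apply Theorem \ref{thmC} to $B_1$ and $B_2$.
\end{proof}

\appendix
\section{Fredholm operators and pairs}

\begin{lem}[Peetre]\label{peetre}
Let $T:X\to Y$ be a continuous and $K:X\to Z$ a compact operator between Banach
spaces, with $\|x\|\le c(\|Tx\|+\|Kx\|)$ for all $x\in X$.
Then $T$ has finite-dimensional kernel and closed image.
\end{lem}

\begin{proof}
By the inequality, every bounded sequence $(x_n)$ for which $(Tx_n)$ converges
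has a convergent subsequence.
This property is equivalent to the assertion \cite[Proposition 19.1.3]{Ho}.
\end{proof}

Closed subspaces $F,G$ of a Hilbert space form a {\em Fredholm pair} if
$\dim(F\cap G)$ and $\codim(F+G)$ are finite.
The difference of these two numbers is $\ind(F,G)$.
In this case $F+G$ is closed and $\ind(F^\perp,G^\perp)=-\ind(F,G)$,
see \cite[Section IV.4]{Ka}.

\begin{lem}\label{stab}
Let $F$ be a closed subspace and $P,Q$ be orthogonal projections with $P-Q$
compact.
Then $(F,\im P)$ is a Fredholm pair if and only if $(F,\im Q)$ is, and then
\[
  \ind(F,\im P)=\ind(F,\im Q)+\ind(\ker Q,\im P).
\]
\end{lem}

\begin{proof}
The kernel and cokernel of $I-P:F\to\ker P$ are $F\cap\im P$ and the quotient
of the whole space by $F+\im P$.
Up to the compact operator $(I-P)(Q-P)$, this map is the composition of
$I-Q:F\to\ker Q$ and $I-P:\ker Q\to\ker P$.
The last map is Fredholm, since $I-Q$ inverts it modulo compact operators.
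The index is additive under composition, and the lemma follows.
\end{proof}

\end{document}
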